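# The One-Pass Space Complexity of Approximate Convex Hulls

Claude

*Autonomous unpublished manuscript*

## Abstract

An $\epsilon$-hull of $P\subseteq\mathbb R^d$ is a subset whose convex hull comes within distance $\epsilon$ of every point of $P$. Blum, Braverman, Kumar, Lang and Yang asked whether an $\epsilon$-hull of a stream can be kept in space close to the size of the smallest one. For a single pass in arbitrary order, no bound of this kind was known, even in the plane.

Let $K$ be the largest optimal size over all prefixes of the stream. We show that in fixed dimension the one-pass space complexity is $K^{\lfloor d/2\rfloor}$, up to factors polylogarithmic in $1/\epsilon$. Near-optimal space is therefore attainable exactly when $d\le3$. The algorithm is deterministic. The lower bound holds for randomized algorithms, even if their error may be any constant multiple of $\epsilon$.

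We also obtain two bounds that are linear in $K$ in higher dimensions. For fixed $d$ and $\gamma>0$, error $O(\epsilon)$ is achievable in space $O(K\epsilon^{-\gamma})$. If the $n$ points arrive in random order, error exactly $\epsilon$ is achievable in any dimension in space $\mathbb E[K]\cdot\mathrm{poly}(d,\log n)$.

# 1 Introduction

*How much more memory than the smallest approximate convex hull does a one-pass algorithm need?* A set of diameter 1 in $\mathbb R^d$ may require $\Theta(\epsilon^{-(d-1)/2})$ points in an $\epsilon$-hull, and the standard streaming algorithms are designed for this worst case. On a particular input the optimal size $\mathsf{OPT}$ can be far smaller. An algorithm that holds the whole input can come close to it [8, 11].

Blum, Braverman, Kumar, Lang and Yang [7] raised the corresponding question for streams. They gave algorithms for three relaxations: random order in the plane, several passes in the plane, and accuracy in most directions. They left four one-pass problems open:

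1. competing with $\mathsf{OPT}$ in the plane;
2. bounding space by a small function of $\mathsf{OPT}$ and $\epsilon$ when $d\ge3$;
3. scaling well with $d$;
4. handling random order beyond the plane.

We address all four, the first up to a polylogarithmic factor.

## 1.1 Our Contributions

Let $K$ be the maximum of $\mathsf{OPT}$ over the prefixes of the stream. Any algorithm that maintains an $\epsilon$-hull must hold $K$ points at some moment. Our bounds are as follows, with $d$ fixed in the first three rows.

| Order | Error | Space | Theorem |
|---|---|---|---|
| arbitrary | $r\epsilon$, any constant $r$ | $\Omega(K^{\lfloor d/2\rfloor})$, for $d\ge4$ and $K\le\epsilon^{-c/r}$ | 3.1 |
| arbitrary | $\epsilon$ | $O(K^{\lfloor d/2\rfloor}\log^{3d+1}\frac1\epsilon)$ | 4.2 |
| arbitrary | $O_\gamma(\epsilon)$ | $O_\gamma(K\epsilon^{-\gamma})$, any $\gamma>0$ | 5.4 |
| random | $\epsilon$ | $O(\mathbb E[K]\,d^3\log^8 n)$ points | 6.4 |

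Here $c>0$ is an absolute constant.

Section 3 proves the lower bound. The stream repeatedly offers more points than the algorithm can hold, and then builds on a few of them chosen at random. The error grows with each repetition, while every prefix has a small optimum. The construction also shows that exponential dependence on $d$ is unavoidable in arbitrary order.

Section 4 gives the matching algorithm. Its space at each moment is bounded in terms of the optimum of the *current* prefix. In $\mathbb R^2$ and $\mathbb R^3$ it is always within a polylogarithmic factor of that optimum.

Section 5 makes the dependence on $K$ linear in every fixed dimension. We track the extent of the input on a sequence of finer and finer sets of directions. Each set is handled by the summary for the previous one, apart from a short table of exceptions. The overhead $\epsilon^{-\gamma}$ has the right form: by Section 3, when $d\ge4$ every constant error factor forces some positive $\gamma$.

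Section 6 treats random order in arbitrary dimension. The algorithm learns by reweighting which arriving points are worth keeping. The analysis compares it with an optimal hull of a suffix that it has not yet read.

## 1.2 Related Work

**Batch Algorithms.** Clarkson [11] and Blum, Har-Peled and Raichel [8] approximate the optimal size offline. Agarwal and Har-Peled [1] compute it exactly in the plane. For $\epsilon$-kernels, the multiplicative analogue of $\epsilon$-hulls, Agarwal, Phillips and Yu [3] showed that halving $\epsilon$ raises the optimal size from $\kappa$ to $O(\kappa^{\lfloor d/2\rfloor}\log^{d-2}\frac1\epsilon)$, and that this exponent can occur. Lemma 4.1 is a version of their upper bound. Their lower bound concerns error *below* $\epsilon$, so it does not constrain the algorithms considered here.

**Streaming Algorithms with Worst Case Guarantees.** In fixed dimension, kernels can be streamed in space close to $\epsilon^{-(d-1)/2}$ [2, 9, 17]. In high dimension, polynomial space suffices for distortion polynomial in $d$ [14, 16]. These bounds do not adapt to $\mathsf{OPT}$.

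**Streaming Algorithms Competitive with OPT.** The only earlier work we know is [7]. Lemma 5.2 uses its observation that the badly approximated directions lie in $\mathsf{OPT}$ convex sets.

Theorem 3.2 of [7] states that no bound $f(\mathsf{OPT},d)$ is achievable for $d\ge3$. We do not use this statement, and it is compatible with our bounds, which involve $\epsilon$. Its proof should not be read as giving an overhead polynomial in $1/\epsilon$ in $\mathbb R^3$. That argument compares a point separately with the hulls of two layers, and not with the hull of their union.

**Reweighting.** Section 6 builds on Clarkson's iterative reweighting [11, 12]. As in the multipass algorithm of [4], weights are recomputed from a stored history. Gupta, Kehne and Levin [13] use multiplicative weights for random-order set cover, where any set can be bought at any time. Here a point is available only when it arrives.

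# 2 Preliminaries

We write $\mathcal C(A)$ for the convex hull of a finite set $A$, and $\omega_u(A)=\max_{x\in A}\langle x,u\rangle$. Throughout, $d\ge2$ and $m=\lfloor d/2\rfloor$, and logarithms are binary.

▶ **Definition 2.1.** A subset $S\subseteq P$ is an *$\epsilon$-hull* of $P$ if $\mathrm{dist}(p,\mathcal C(S))\le\epsilon$ for all $p\in P$. The least size of an $\epsilon$-hull is $\mathsf{OPT}(P,\epsilon)$.

By separation, an equivalent condition is $\omega_u(P)-\omega_u(S)\le\epsilon\|u\|$ for all $u$. In particular, errors add when one takes a hull of a hull.

▶ **Definition 2.2.** For a stream $p_1,p_2,\dots$, let $P_t=\{p_1,\dots,p_t\}$ and $K=\max_t\mathsf{OPT}(P_t,\epsilon)$.

## 2.1 Streaming Model

An algorithm is given $\epsilon$, but not $K$, and reads the stream once. As in [7], it holds a subset of the points read, and a dropped point cannot be recovered.

Our upper bounds also count auxiliary memory. A word holds one real number or $O(\log\frac1\epsilon)$ bits. Our lower bound on points allows unlimited auxiliary memory, and we separately prove a lower bound on bits for unrestricted algorithms. We do not optimize running time.

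In Sections 3–5 we assume $\mathrm{diam}(P)\le1$ and $\epsilon\le1/2$. In Sections 4 and 5 and the appendix, constants may depend on $d$.

# 3 Lower Bounds

▶ **Theorem 3.1.** *There is an absolute constant $C$ with the following property. Let $d\ge4$, $k\ge2$ and $r\ge1$ be integers, and let $0<\epsilon\le(dkr)^{-Cr}$. Suppose a randomized one-pass algorithm outputs an $r\epsilon$-hull with probability at least $1/2$ on every stream in $\mathbb R^d$ with diameter at most 1 and $K\le5drk$. Then:*

1. *in the model of Section 2.1, it needs room for at least $k^m/(18r)$ points;*
2. *however it encodes its memory, it needs at least $k^m$ bits.*

## 3.1 Construction

It suffices to work in $\mathbb R^{2m}$. We identify a point $f$ with the affine function
$$f(\theta,u)=\langle f,(\theta,u,1)\rangle,\qquad\theta\in\mathbb R,\quad u\in\mathbb C^{m-1}\cong\mathbb R^{2m-2}.$$
The constant function 1 is thus a unit vector. We build the stream for error 4 and rescale at the end.

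Put $R=9r$, $\alpha=Rk^2$ and $\delta=1/(5m\alpha)$. Let $U$ be the set of $k$-th roots of unity. Choose $i^*\in[k]$ and $c_1,\dots,c_R\in U^{m-1}$ uniformly and independently, and let $z_j=\sum_{l=1}^j\delta^lc_l$. For $j\in[R]$, $a\in[m-1]$, $\zeta\in U$, $i\in[k]$ and $c\in U^{m-1}$, define
$$
\begin{aligned}
w_{j,a,\zeta}&=\delta^{-j}\,\mathrm{Re}\big(\bar\zeta\,(u(a)-z_{j-1}(a))\big)-1-3\delta,\\
q_{0,i}&=4R\,(2ki\theta-i^2),\\
p_{j,i,c}&=q_{j-1,i}+2+\alpha\sum_{a}w_{j,a,c(a)},\\
q_{j,i}&=p_{j,i,c_j}.
\end{aligned}
$$
Since $\|w_{j,a,\zeta}\|\le4\delta^{-R}$, all these points have norm at most a fixed number $M=(dkr)^{O(r)}$.

Give each triple $(j,i,c)$ an independent *label* $\sigma_{j,i,c}$, uniform among the multiples of $2^{-4R}$ in $[0,1)$. The stream begins with the points $q_{0,i}$ and continues in $R$ rounds. Round $j$ presents first all the *walls* $m\alpha M\,w_{j,a,\zeta}$, and then all $k^m$ *bumps* $p_{j,i,c}-\sigma_{j,i,c}$. The first $j$ rounds are independent of $(i^*,c_j)$.

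▶ **Lemma 3.2.** *Every prefix has a 4-hull with at most $mkR\le5drk$ points.*

**Proof.** Take those of the following points that have arrived: the initial points, the walls, and the bumps $q_{j,i}-\sigma_{j,i,c_j}$ with $j<R$. There are at most $k+(m-1)kR+k(R-1)=mkR$ of them.

Any other point is a bump $p_{j,i,c}-\sigma$. When it arrives, our set contains the walls of round $j$ and a point $q_{j-1,i}-\sigma'$ with $\sigma'\in[0,1)$. With $\lambda=(m-1)/(mM)$, its hull therefore contains
$$(1-\lambda)(q_{j-1,i}-\sigma')+\frac1{mM}\sum_a m\alpha M\,w_{j,a,c(a)}.$$
The bump differs from this point by $\lambda q_{j-1,i}+2-\sigma+(1-\lambda)\sigma'$, which has norm at most $1+3$. ◀

We call $q_{j,i^*}-\sigma_{j,i^*,c_j}$ the *critical point* of round $j$. The *value* of a point $f$ is $f(i^*/k,z_R)$.

▶ **Lemma 3.3.** *Every $4r$-hull of the stream contains a critical point. Moreover, if $v_j$ is the value of $q_{j,i^*}$, then the critical point of round $j$ is the only stream point with value in $(v_j-1,v_j]$.*

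**Proof.** Each coordinate of $\delta^{-j}(z_R-z_{j-1})$ is within $2\delta$ of the same coordinate of $c_j$. So the value of $w_{j,a,\zeta}$ lies in $[-5\delta,-\delta]$ if $\zeta=c_j(a)$. Otherwise it is at most $\cos(2\pi/k)-1\le-8/k^2$.

It follows that all walls have negative value. It also follows that $p_{j,i,c}-q_{j-1,i}$ has value in $[1,2]$ if $c=c_j$, and value at most $2-8R$ otherwise.

The value of $q_{0,i}$ is $v_0-4R(i-i^*)^2$, where $v_0=4R(i^*)^2>0$. Hence every noncritical point has value at most $v_0$, while $v_j\ge v_{j-1}+1$ for $j\ge1$. This proves the second claim.

The last critical point has value above $v_0+R-1\ge v_0+8r$. The vector $(i^*/k,z_R,1)$ has norm below 2. So this point is more than $4r$ away from the hull of the noncritical points. ◀

## 3.2 Proof of the Lower Bound

**Proof of Theorem 3.1.** Scale the stream by $\epsilon/4$. For $C$ large its diameter is at most 1, and Lemma 3.2 bounds $K$.

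Suppose the algorithm holds at most $s$ points. At the end of round $j$ its memory is independent of $(i^*,c_j)$. It therefore holds that round's critical point with probability at most $s/k^m$. By Lemma 3.3, $1/2\le Rs/k^m$, which is the first claim.

Now suppose it uses $s$ bits. Fix its coins, the vectors $c_1,\dots,c_{j-1}$, and the labels of rounds before $j$. Its memory $Y$ after round $j$ is a function of that round's $k^m$ independent labels, so
$$\sum_{i,c}I(\sigma_{j,i,c};Y)\le s.$$

Give a decoder $Y$, together with $i^*,c_j,\dots,c_R$ and the labels of later rounds. These extra variables are independent of the labels of round $j$, and $(i^*,c_j)$ is uniform. By Fano's inequality, the decoder finds the $4R$-bit label $\sigma_{j,i^*,c_j}$ with probability at most $(s/k^m+1)/(4R)$.

The decoder can compute the algorithm's output. If the output is a subset of the stream containing the critical point of round $j$, then Lemma 3.3 identifies that point and hence its label. Summing over $j$ gives $1/2\le(s/k^m+1)/4$, so $s\ge k^m$. ◀

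▶ **Corollary 3.4.** *The following hold for one-pass algorithms on arbitrarily ordered streams.*

1. *For fixed $d\ge4$ and $\gamma>0$, space $K^{m-\gamma}\,\mathrm{polylog}\frac1\epsilon$ is impossible, even with error $\epsilon\log^{0.9}\frac1\epsilon$.*
2. *For fixed $d\ge4$ and $r$, error $r\epsilon$ in space $O(K\epsilon^{-\gamma})$ requires $\gamma\ge1/(Cr)$.*
3. *Error $O(\epsilon)$ in space $\mathrm{poly}(K,d,\log n,\log\frac1\epsilon)$ is impossible.*

**Proof.** For the first two claims take $k=\lfloor\epsilon^{-1/(Cr)}/(dr)\rfloor$ and let $\epsilon\to0$. For the third take $k=2$ and constant $r$. Then $K$, $\log n$ and $\log\frac1\epsilon$ can all be $O(d)$, while the space is $2^{\Omega(d)}$. ◀

# 4 Arbitrary Order Algorithm

An algorithm may have dropped every point of an optimal hull. The next lemma shows that its stored points can still be compressed with error far below $\epsilon$. It adapts [3] so that the cost is polynomial in the gain in accuracy. The rounding is the one used for approximate Pareto sets [15].

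▶ **Lemma 4.1.** *Let $A$ be an $\epsilon$-hull of $P$, let $k=\mathsf{OPT}(P,\epsilon)$, and let $\rho\ge1$. Then $A$ has an $(\epsilon/\rho)$-hull of size $O(k^m(\rho\log\frac1\epsilon)^d)$.*

**Proof.** Let $T$ be an optimal $\epsilon$-hull of $P$. Over a facet of $[-1,1]^d$, the epigraph of $u\mapsto\omega_u(T)$, truncated from above, is a $d$-polytope with $O(k)$ facets. The boundary of such a polytope has a triangulation with $O(k^m)$ simplices, by the upper bound theorem (see [10]). Projecting, we cover the boundary of the cube by $O(k^m)$ simplices, on each of which a single $q\in T$ attains $\omega_u(T)$.

Fix one such simplex, with vertices $v_1,\dots,v_d$, and put $\tau=\sqrt d\,\epsilon$. For $x\in A$ define
$$a_i(x)=\langle q-x,v_i\rangle+2\tau.$$
Since $T$ is an $\epsilon$-hull and the diameter is at most 1, we have $\tau\le a_i(x)\le\sqrt d+2\tau$. Let $\xi=1/(3\sqrt d\rho)$. Group the points of $A$ by the vector $(\lfloor\log_{1+\xi}(a_i(x)/\tau)\rfloor)_{i\le d}$, and keep one point from each group. There are $O((\rho\log\frac1\epsilon)^d)$ groups.

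Let $u=\sum\lambda_iv_i$ be a point of the simplex, and let $x$ attain $\omega_u(A)$. As $q\in P$ and $A$ is an $\epsilon$-hull, $\sum\lambda_ia_i(x)\le3\tau$. The point $x'$ kept from the group of $x$ satisfies
$$\langle x-x',u\rangle=\sum_i\lambda_i\big(a_i(x')-a_i(x)\big)\le3\xi\tau=\epsilon/\rho.$$
Since $\|u\|\ge1$, the points kept for all the simplices form an $(\epsilon/\rho)$-hull of $A$. ◀

We limit the number of compressions with a binary counter, as in [2, 6]. Let $D$ be the least integer with $2^D>(1+8/\epsilon)^d$, and let $\eta=\epsilon/(4D^2)$.

**Algorithm 1.** Keep slots $Z_0,\dots,Z_{D-1}$, initially empty, and let $S$ denote their union. When $p$ arrives:

1. If $\mathrm{dist}(p,\mathcal C(S))\le\epsilon/2$, discard $p$. Otherwise *accept* $p$ and continue.
2. Compute a smallest $\eta$-hull $Z$ of $A=S\cup\{p\}$.
3. Let $Z_i$ be the first empty slot. Set $Z_i=Z$ and empty $Z_0,\dots,Z_{i-1}$.
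4. Replace by $Z$ every slot $Z_j$ with $j>i$ and $|Z_j|\ge2|Z|$.

Step 2 can be done by exhaustive search in $O(|A|)$ words.

▶ **Theorem 4.2.** *At every time $t$, Algorithm 1 holds an $\epsilon$-hull of $P_t$ and stores*
$$O\big(\mathsf{OPT}(P_t,\epsilon)^{\lfloor d/2\rfloor}\log^{3d+1}\tfrac1\epsilon\big)$$
*words.*

**Proof.** Assign every accepted point to a slot. In step 3, the point $p$ and all points assigned to the emptied slots *move* to slot $i$.

When a point moves, or its slot is replaced in step 4, its distance to the hull of its slot grows by at most $\eta$. This is because the old slot is contained in $A$. A point moves at most $D$ times. After each move its slot is replaced fewer than $D$ times before the next move, since the slot's size starts below $2^D$ and halves each time. So, as long as fewer than $2^D$ points have been accepted, each is within $D^2\eta=\epsilon/4$ of $\mathcal C(S)$.

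The next accepted point is then more than $\epsilon/4$ from all earlier ones. A set of diameter 1 contains at most $(1+8/\epsilon)^d<2^D$ points separated in this way. By induction the count never reaches $2^D$, so step 3 always finds an empty slot. A discarded point is within $\epsilon/2$ of the hull of the accepted points, and hence always within $3\epsilon/4$ of $\mathcal C(S)$.

For the size, let $A$ and $Z$ be the sets from the last acceptance up to time $t$. Since $S\subseteq A\subseteq P_t$, the set $A$ is an $\epsilon$-hull of $P_t$. Lemma 4.1 with $\rho=4D^2$ gives
$$|Z|=O\big(\mathsf{OPT}(P_t,\epsilon)^m\log^{3d}\tfrac1\epsilon\big).$$
By step 4, each of the $D$ slots has fewer than $2|Z|$ points. ◀

# 5 Near-Linear Space with Constant-Factor Error

We now take directions from the solid cube $Q=[-1,1]^d$. Fix an integer $L$ with $1\le L\le\log\frac1\epsilon$. The following sets of directions are independent of the input. Their construction is deferred to Appendix A.

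▶ **Lemma 5.1.** *There are a constant $C>1+\sqrt d$, a number $\beta=O(\epsilon^{-(d+1)/L}\log\frac1\epsilon)$, and sets $N_0=\emptyset,N_1,\dots,N_L\subseteq Q$ of size at most $(C/\epsilon)^{d+2}$, such that:*

1. *every convex set disjoint from $N_j$ contains at most $\beta$ points of $N_{j+1}$;*
2. *every point of $Q$ is within $\epsilon$ of $N_L$;*
3. *the sets can be enumerated deterministically using $O(\log\frac1\epsilon)$ words.*

A *tracker for $N_j$ with error $e$* is a streaming algorithm that maintains a nonempty $S\subseteq P_t$ with
$$\omega_u(S)\ge\omega_u(P_t)-e\qquad\text{for all }u\in N_j\text{ and all }t.$$
Keeping $p_1$ gives a tracker for $N_0$ with error 0. Given a tracker for $N_j$, call $u\in N_{j+1}$ *bad at time $t$* if $\omega_u(S)<\omega_u(P_t)-e-\sqrt d\,\epsilon$.

▶ **Lemma 5.2.** *At any time, at most $K\beta$ directions are bad.*

**Proof.** Let $T$ be an optimal $\epsilon$-hull of $P_t$. If $u$ is bad, then $\omega_u(T)>\omega_u(S)+e$. So for some $q\in T$, the direction $u$ lies in
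$$\{v:\langle q-y,v\rangle>e\text{ for all }y\in S\}.$$
This set is convex. It misses $N_j$ because $q\in P_t$, so it contains at most $\beta$ points of $N_{j+1}$. ◀

We would like to store one extra point for each bad direction. However, a direction can turn bad after its extreme point has been dropped, and repeated losses could add up. To prevent this, we maintain an upper bound on $\omega_u(P_t)$ for every $u\in N_{j+1}$ and represent these bounds without loss.

Put $D=L^2$ and $b=\lceil(C/\epsilon)^{(d+3)/D}\rceil$.

▶ **Lemma 5.3.** *Suppose a tracker for $N_j$ has error $e$ and its set has size at most $s$. Then there is a tracker for $N_{j+1}$ with error $D(e+(\sqrt d+1)\epsilon)$ whose set has size at most $bD(s+K\beta)$. It runs the given tracker and uses $O(bD(s+K\beta))$ further words, apart from enumerating $N_{j+1}$.*

**Proof.** Let $S$ be the set of the given tracker, and put $a=e+(\sqrt d+1)\epsilon$. For $i\ge1$, let $\nu(i)$ be the largest integer such that $b^{\nu(i)}$ divides $i$.

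**Step 1: the upper bounds.** For $u\in N_{j+1}$, start with $F(u)=-\infty$. Each arriving point $x$ is first passed to the given tracker. It causes a *tick* if $\langle x,u\rangle>F(u)$ for some $u\in N_{j+1}$.

Suppose $x_i$ causes the $i$-th tick. Take a snapshot $Y_i=S$, define
$$G_i(u)=\omega_u(Y_i)+a(\nu(i)+1),$$
and for all $u\in N_{j+1}$ update
$$F(u)\leftarrow\max\{F(u),\ \langle x_i,u\rangle+\epsilon,\ G_i(u)\}.\tag{1}$$
Then $F(u)\ge\omega_u(P_t)$ at all times.

Along the ticks caused by a fixed $u$, the numbers $\langle x_i,u\rangle$ increase by more than $\epsilon$ each time. They lie in an interval of length $\sqrt d$. So the number of ticks is at most $|N_{j+1}|(1+\sqrt d/\epsilon)<b^D$, and $\nu(i)\le D-1$.

The term that attains $F(u)$ therefore supplies a *witness*: an input point $y$ with
$$\langle y,u\rangle\ge F(u)-aD\ge\omega_u(P_t)-aD.$$
It remains to store $F$ and a witness for each $u$ in small space.

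**Step 2: few exceptions.** Call tick $i$ *live* if no later tick $i'$ so far has $\nu(i')>\nu(i)$. For each value of $\nu$ fewer than $b$ ticks are live, so at most $bD$ are live in total. The latest tick is live. Let
$$B(u)=\max_{i\text{ live}}G_i(u)\le F(u).$$

We claim that $F(u)=B(u)$ unless $u$ was bad at the time of some live tick. Suppose it was not. Write $h_i$ for $\omega_u(P_t)$ at the time of tick $i$. Then every live $i$ satisfies
$$G_i(u)\ge h_i+\epsilon+a\nu(i).\tag{2}$$
Applied to the latest tick, (2) shows that $B(u)$ dominates every term $\langle x_i,u\rangle+\epsilon$.

If $i$ is not live, choose a later tick $i'$ with $\nu(i')$ as large as possible. This tick is live and has $\nu(i')\ge\nu(i)+1$. By (2),
$$G_i(u)\le h_{i'}+a\nu(i')\le G_{i'}(u).$$
This proves the claim. By Lemma 5.2, at most $bDK\beta$ directions have $F(u)>B(u)$.

**Step 3: the data structure.** Store the live snapshots with their indices. Also store a table that lists $u$, $F(u)$ and a witness for every $u$ with $F(u)>B(u)$. For any other $u$, both $F(u)$ and a witness can be read from the snapshots.

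To test for a tick, enumerate $N_{j+1}$. On a tick, enumerate it again, evaluate (1) using the old structure, and write the new table. Then delete the old table and the snapshots that are no longer live. The new tracker's set consists of the live snapshots and the witnesses in the table. ◀

▶ **Theorem 5.4.** *For every integer $L\ge1$, a deterministic one-pass algorithm maintains an $r\epsilon$-hull, with $r=(\sqrt d+2)L^{2L+1}$, in*
$$O\big(K\,(2L)^{2L}\,\epsilon^{-(2d+4)/L}\log\tfrac1\epsilon\big)$$
*words. In particular:*

1. *for every fixed $\gamma>0$, error $O(\epsilon)$ is achievable in space $O(K\epsilon^{-\gamma})$;*
2. *error $\epsilon^{1-o(1)}$ is achievable in space $K\epsilon^{-o(1)}$.*

**Proof.** If $L>\log\frac1\epsilon$, then $r\epsilon\ge1$ and one point suffices. Otherwise apply Lemma 5.3 $L$ times. The resulting tracker for $N_L$ has error at most $LD^L(\sqrt d+1)\epsilon$. Every unit vector is within $\epsilon$ of $N_L$, and the diameter is at most 1. Passing to all directions therefore adds at most $\epsilon$ to the error.

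The size bounds $s_j$ of the successive trackers satisfy $s_{j+1}+K\beta\le2bD(s_j+K\beta)$. So the total space is $O((2bD)^LK\beta)$, and
$$(2bD)^L\le(2L)^{2L}(C/\epsilon)^{(d+3)/L}.$$

For claim 1, take a constant $L>(2d+4)/\gamma$. For claim 2, take $L=\big\lceil\sqrt{\log\frac1\epsilon/\log\log\frac1\epsilon}\,\big\rceil$. Both overheads are then $\exp O\big(\sqrt{\log\frac1\epsilon\,\log\log\frac1\epsilon}\big)$. ◀

# 6 Random Order Algorithm in Any Dimension

In this section $d$ and $\epsilon\ge0$ are arbitrary, and there is no assumption on the diameter. The stream is a uniformly random ordering of a multiset $P$ of $n$ points, and the algorithm is given $n$. The benchmark $K$ is now a random variable.

▶ **Definition 6.1.** A point $x$ *violates* a nonempty set $S$ if $\mathrm{dist}(x,\mathcal C(S))>\epsilon$. In that case let $u$ be the unit vector from the nearest point of $\mathcal C(S)$ towards $x$, and put
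$$H(x,S)=\{y:\langle y,u\rangle\ge\langle x,u\rangle-\epsilon\}.$$

The halfspace $H(x,S)$ misses $S$, and it meets every set that $x$ does not violate.

## 6.1 Algorithm

For a guess $k$, define
$$\ell=\lceil\log(n+1)\rceil,\qquad\Lambda=2(d+3)\ell,\qquad R=8(d+1)\ell^2,\qquad s=2^{16}k\ell^2\Lambda R.$$

**Algorithm 2.** Start with $S=\{p_1\}$. Make *attempts* with $k=1,2,4,\dots$ until the stream ends. When an attempt begins, every point of $\mathbb R^d$ has *level* 0. An attempt consists of $R$ rounds of three steps.

1. **Sample.** Let $S'$ be the current $S$. Read until $s$ violators of $S'$ have appeared, adding them to $S$ as they arrive. For each $i<\ell$, also add the first $s$ points of level $i$ read in this step, or all of them if there are fewer. Level $i$ is *full* in this round if $s$ such points were found, and *sparse* otherwise.
2. **Test.** Let $S''$ be the current $S$. Read until $s$ violators $x$ of $S''$ have appeared. Add them to $S$ as they arrive, and record their halfspaces $H(x,S'')$.
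3. **Promote.** Every point whose level is full, and which lies in at least $s/(8k)$ of this round's halfspaces, goes up one level.

Levels are implicit. The level of an arriving point is computed from the recorded halfspaces and the lists of full levels. The set $S$ only grows, and it receives every point that violates it on arrival. So $S$ is always an $\epsilon$-hull.

## 6.2 Proof of the Space Bound

Fix an attempt with guess $k$. It cannot finish unless $n\ge s$, so assume this.

At any moment, let $N$ be the number of unread points, and let $V$ be the set of unread violators of the current $S$. Both only shrink. While $V\ne\emptyset$, define the *type*
$$(a,v)=(\lfloor\log N\rfloor,\lfloor\log|V|\rfloor).$$
The *tail* of this type consists of the last $g=64k\ell\,2^{a-v}$ points of the stream. If $|V|\ge s$, then $g\le2^a$, so the tail stays unread for as long as the type lasts.

▶ **Lemma 6.2.** *With probability at least $19/20$, all of the following hold for the completed steps of the attempt.*

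**(a)** *Let $X_i$ be the set of unread points of level $i$, and $V$ the violator set, at the start of a sampling step. Every closed halfspace $H$ that misses $S$ after the step satisfies*
$$|H\cap X_i|\le\begin{cases}\Lambda|X_i|/s&\text{if level $i$ is full,}\\ \Lambda|V|/s&\text{if level $i$ is sparse.}\end{cases}$$

**(b)** *Let $V$ be the violator set at the start of a testing step. If $y\in P$ lies in $H(x,S'')$ for at least $|V|/(4k)$ points $x\in V$, then $y$ lies in at least $s/(8k)$ of the halfspaces recorded in that step.*

**(c)** *For all nonempty $T\subseteq P$ with $|T|\le k$ and all $1\le g\le N\le n$: if none of the last $g$ points violates $T$, then at most $4k\ell N/g$ of the last $N$ points do.*

**(d)** *Suppose a sampling step leaves the type unchanged, and let $V$ be the violator set after it. For at most $|V|/8$ points $x\in V$ does $H(x,S'')$ contain a tail point of a sparse level.*

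**Proof.** Conditioned on the past, the unread points are in uniformly random order.

(a) Fix sets $A,W$ of unread points with $|W|\ge s$ and $|A|>\Lambda|W|/s$. Suppose no point of $A$ appears up to and including the $s$-th point of $W$. Then the first $s$ points of $A\cup W$ avoid $A$. This has probability at most
$$\exp\big(-s|A|/(|A|+|W|)\big)\le e^{-\Lambda/2}.$$
A failure of (a) gives such an event with $A=H\cap X_i$, and with $W=X_i$ for a full level or $W=V$ for a sparse one. Halfspaces cut out at most $(n+1)^{d+1}$ subsets of $P$. There are $2R\ell\le n$ choices of round, level and $W$. So (a) fails with probability at most $1/n$.

(b) The recorded violators form a uniform $s$-subset of $V$. For a given $y$ the expected count is at least $s/(4k)$. The Chernoff bound for sampling without replacement bounds the failure probability by $e^{-s/(32k)}$. The sum over all $y$ and all rounds is at most $1/n$.

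(c) Fix $T,g,N$, and condition on the set of the last $N$ points. The failure probability is at most $e^{-4k\ell}\le n^{-4k}$. There are at most $n^{k+2}$ triples, for a total of at most $1/n$.

(d) Condition on the history up to the end of a sampling step that satisfies (a) and preserves the type $(a,v)$. Each $H(x,S'')$ contains at most $\ell\Lambda2^{v+1}/s$ unread points of sparse levels. Each of these is in the tail with probability at most $g/2^a$. So the expected fraction of offending $x$ is at most $128k\ell^2\Lambda/s$. By Markov's inequality, the fraction exceeds $1/8$ with probability at most $1/(64R)$.

The total failure probability is at most $3/n+1/64<1/20$. ◀

▶ **Lemma 6.3.** *If (a)–(d) hold and every suffix of the stream has an $\epsilon$-hull of size at most $k$, then the stream ends before the attempt finishes.*

**Proof.** Suppose all $R$ rounds are completed.

**Step 1: no unread point reaches level $\ell$.** The recorded halfspaces of a round miss $S''$. By (a), they have at most $\Lambda|X_i|$ incidences with the points of a full level $i$. So the round promotes at most $8k\Lambda|X_i|/s\le|X_i|/(2R)$ points of $X_i$. By induction on $i$, at most $n2^{-i}$ points ever have level $i$ while unread. For $i=\ell$ this is less than 1.

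**Step 2: a long run of one type.** Both coordinates of the type are nonincreasing and lie in $\{0,\dots,\ell-1\}$. So fewer than $2\ell$ types occur at the starts of rounds, and some type starts more than $4(d+1)\ell$ rounds. Hence there are $4(d+1)\ell$ consecutive rounds throughout which the type is a fixed $(a,v)$.

Let $T$ be an $\epsilon$-hull of the tail of this type, with $|T|\le k$. For each $x\in P$ that does not violate $T$, use Carathéodory's theorem to fix a set $T_x\subseteq T$ of at most $d+1$ points that $x$ does not violate.

**Step 3: progress in each round.** Consider a round of this run, and let $V$ be the violator set at the start of its testing step. For each $x\in V$ that does not violate $T$, choose $q(x)\in T_x\cap H(x,S'')$. We set aside three groups of points $x\in V$.

- Those that violate $T$. By (c) there are at most $4k\ell\,2^{a+1}/g\le|V|/8$.
- Those for which $q(x)$ has a sparse level. By (d) there are at most $|V|/8$.
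- Those for which $q(x)$ was chosen by fewer than $|V|/(4k)$ points. There are at most $|V|/4$, since $|T|\le k$.

At least $|V|/2\ge2^{v-1}$ points $x$ remain. For each of them $q(x)$ is unread, so by Step 1 its level is full. By (b), $q(x)$ is promoted.

**Step 4: counting.** Count the pairs consisting of a round of the run and a point $x$ that remains in that round. By Step 3 there are at least $4(d+1)\ell\cdot2^{v-1}=(d+1)\ell\,2^{v+1}$ pairs.

Every such $x$ belongs to the violator set at the start of the run, which has fewer than $2^{v+1}$ points. Each $x$ occurs in at most $(d+1)\ell$ pairs, because each point of $T_x$ is promoted at most $\ell$ times. This is a contradiction. ◀

▶ **Theorem 6.4.** *Algorithm 2 holds an $\epsilon$-hull of $P_t$ at every time $t$. With probability at least $9/10$ over the order, it never stores more than $O(\mathbb E[K]\,d^3\log^8n)$ points and halfspaces. The implied constant is absolute.*

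**Proof.** Correctness was noted in Section 6.1. Let $k$ be the least power of two with $k\ge20\,\mathbb E[K]$. The reversed stream is also uniformly ordered. So by Markov's inequality, with probability at least $19/20$ every suffix has an $\epsilon$-hull of size at most $k$.

By Lemmas 6.2 and 6.3, with probability at least $9/10$ no guess above $k$ is used. An attempt stores $O(Rs\ell)$ points and halfspaces, which is $O(d^3\ell^8)$ times its guess. The guesses sum to less than $2k$. ◀

# 7 Concluding Remarks

Theorems 3.1 and 4.2 determine the exponent of $K$ for one pass in every fixed dimension. Theorems 5.4 and 6.4 show that a larger error or a random order makes the dependence on $K$ linear.

Two quantitative questions remain. For $d\ge4$ and error $r\epsilon$, the best $\gamma$ in the space bound $K\epsilon^{-\gamma}$ lies between $\Omega(1/r)$ and $O(\log\log r/\log r)$. In particular, we do not know whether error $\epsilon\,\mathrm{polylog}\frac1\epsilon$ is possible in space $K\,\mathrm{polylog}\frac1\epsilon$. We also do not know whether the logarithmic factors in Theorem 4.2 can be removed entirely in the plane.

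# A Proof Deferred from Section 5

We use the following inequality of Bellare and Rompel [5]. Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent $[0,1]$-valued variables with mean $\mu$. Then for $a>0$,
$$\Pr(|X-\mu|>a)\le8\big((t\mu+t^2)/a^2\big)^{t/2}.$$
For $a=\mu/2+4t$ the right side is at most $8\cdot2^{-t}$.

**Proof of Lemma 5.1.** Let $C$ be a large constant and $\rho=\lceil(C/\epsilon)^{(d+1)/L}\rceil$. Since $L\le\log\frac1\epsilon$,
$$(C/\epsilon)^{d+1}\le\rho^L\le(C/\epsilon)^{d+2}.$$
Let $M$ be the least power of two with $M\ge\rho^L$. Divide $Q$ into $M^d$ equal subcubes. Let $\Gamma$ be the set of their centers, with uniform probability measure $\pi$. The boundary of a convex set meets $O(M^{d-1})$ subcubes, so every convex $Z$ satisfies
$$\pi(Z)=2^{-d}\,\mathrm{vol}(Z\cap Q)\pm O(1/M).\tag{3}$$

For each tuple $x_0,\dots,x_d\in\Gamma$, with repetitions allowed, consider
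$$\Delta=\mathcal C(\{x_0,\dots,x_d\}),\qquad\Pi=\Big\{x_0+\sum_{i=1}^d\lambda_i(x_i-x_0):|\lambda_i|\le1\Big\}.$$
These satisfy $\mathrm{vol}(\Pi)=2^dd!\,\mathrm{vol}(\Delta)$. The *test sets* are all such $\Delta$ and $\Pi$, together with the balls of radius $\epsilon/2$ centered in $\Gamma$. There are $M^{O(1)}$ of them.

Identify $\Gamma$ with the field of order $M^d$. Choose a random polynomial of degree below $t$, where $t=O(\log M)$ is even and sufficiently large. Let $N_j$, for $j\ge1$, list its values at $\rho^j$ fixed distinct arguments. These values are uniform and $t$-wise independent. By the inequality above and a union bound, some polynomial satisfies
$$\big|\,|Z\cap N_j|-\rho^j\pi(Z)\,\big|\le\rho^j\pi(Z)/2+4t\tag{4}$$
for all test sets $Z$ and all $1\le j\le L$, counting with multiplicity.

The first such polynomial can be found by exhaustive search in $O(\log\frac1\epsilon)$ words. It can be stored and evaluated in the same space. This proves property 3.

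For property 1, let $Z$ be a convex set that misses $N_j$, and suppose $X=Z\cap N_{j+1}$ is nonempty. Choose a simplex with vertices in $X$ that has maximum volume within the affine hull of $X$. Pad its list of vertices by repeating $x_0$, and form $\Delta$ and $\Pi$. By maximality and Cramer's rule, $X\subseteq\Pi$.

Since $\Delta\subseteq Z$ misses $N_j$, (4) gives $\pi(\Delta)\le8t/\rho^j$. This bound is trivial when $j=0$. By (3) and $M\ge\rho^j$, we get $\pi(\Pi)=O(t/\rho^j)$. Applying (4) to $\Pi$ and $N_{j+1}$ yields
$$|X|=O(\rho t)=O\big(\epsilon^{-(d+1)/L}\log\tfrac1\epsilon\big).$$

For property 2, note that by (3) each test ball $Z$ has $\pi(Z)=\Omega(\epsilon^d)$. Thus $\rho^L\pi(Z)=\Omega(C^{d+1}/\epsilon)$, which exceeds $8t=O(\log(C/\epsilon))$ when $C$ is large. By (4), the ball meets $N_L$. Finally, every point of $Q$ is within $\sqrt d/M\le\epsilon/2$ of $\Gamma$. ◀
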